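\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}
\renewcommand{\vec}{\mathbf}
\newcommand{\Eone}{\mathcal{E}^{(1D)}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Exact Incompressible Energy Spectrum and Kolmogorov Scaling from Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wavefunction of a weakly turbulent Bose gas has Gaussian statistics to leading order, but the velocity is a singular function of it.
The incompressible energy spectrum has been estimated for isotropic power laws $n\sim k^{\alpha}$ by means of an additional closure.
We compute it exactly for an arbitrary wave spectrum, as a series of positive terms whose first term is the earlier estimate.
For wave spectra made of narrow peaks and a broad cloud, we show that the waves carry a classical large-scale incompressible flow if and only if some peak moves relative to the centre of mass.
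For $-5<\alpha<-3$, a moving peak with wings $k^{\alpha}$ generically gives the energy spectrum $k^{\alpha+2}$, whereas an isolated peak gives $k^{\alpha+4}$.
Six peaks with $\alpha=-11/3$ give an isotropic Kolmogorov spectrum, with an explicit constant, on all scales between the coherence length of a peak and the intervortex distance.
This state is stationary under the free Schr\"odinger equation.
More generally, random waves can approximate any prescribed shape of the incompressible spectrum.
\end{abstract}
\maketitle

\section{Introduction}

A dilute Bose gas with highly occupied modes behaves as a classical complex field $\psi(\vec r,t)$~\cite{pethick}.
This field supports both waves and quantized vortices, and box traps now make it possible to study their turbulence in nearly homogeneous conditions~\cite{navon,review}.
With $\hbar=m=1$ and no trap, it obeys the Gross--Pitaevskii equation (GPE)
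\begin{equation}\label{eq:gpe}
i\,\partial_t\psi=-\tfrac12\nabla^2\psi+g|\psi|^2\psi ,
\end{equation}
where $g$ is the strength of the interaction.

\subsection{Turbulence}

A classical incompressible flow is commonly characterized by the distribution $\Eone(k)$ of its kinetic energy per unit mass over wave numbers.
If eddies of velocity $U$ and size $L$ feed a cascade, Kolmogorov's theory~\cite{frisch} predicts
\begin{equation}\label{eq:k41}
\Eone(k)\propto\varepsilon^{2/3}k^{-5/3},\qquad \varepsilon\sim U^3/L ,
\end{equation}
between $1/L$ and the dissipation range.

\subsection{Quantum Turbulence}

The superfluid velocity is $\vec v=\operatorname{Im}(\nabla\psi/\psi)$, which diverges on the vortex lines $\psi=0$.
Its incompressible part is the part detected by divergence-free test fields.
We therefore define the transverse spectral tensor $\Phi_{ij}(\vec k)$ by
\begin{equation}\label{eq:def}
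\Big\langle\Big(\int\vec f\cdot\vec v\,d^3x\Big)^2\Big\rangle=\int \hat f_i^{*}\,\Phi_{ij}\,\hat f_j\,d^3k,
\qquad \hat{\vec f}(\vec k)=\int\vec f\,e^{-i\vec k\cdot\vec x}d^3x ,
\end{equation}
for all real divergence-free Schwartz fields $\vec f$.
For a unit vector $\vec e\perp\vec k$ we write $\Phi_{\vec e}=e_i\Phi_{ij}e_j$.
The incompressible energy spectrum is then
\begin{equation}
\mathcal E(\vec k)=\tfrac12(\Phi_{\vec e}+\Phi_{\vec e'}),\qquad \Eone(k)=k^2\oint\mathcal E(\vec k)\,d\Omega ,
\end{equation}
where $\vec e,\vec e'$ are two orthogonal transverse polarizations.

Vortex tangles are usually divided into two classes~\cite{baggaley,review}.
Unpolarized, or ultraquantum, tangles have $\Eone\sim k^{-1}$.
Quasiclassical tangles carry a large-scale flow and follow Eq.~\eqref{eq:k41} above the intervortex distance~\cite{nore}.
Simulations of the free Schr\"odinger equation with random initial phases have shown only the first behaviour~\cite{chiueh}.
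A power law alone is known not to establish a cascade~\cite{review}, and special arrangements of vortex filaments can produce the exponent $-5/3$~\cite{nemirovskii}.

\subsection{Wave Turbulence}

Weak Wave Turbulence (WWT) theory applies when the last term of Eq.~\eqref{eq:gpe} is small~\cite{nazarenko}.
To leading order the correlators of $\psi$ obey Wick's rule, so the state is fixed by the wave spectrum $n(\vec k)$, which evolves by a kinetic equation.
In three dimensions the inverse particle cascade has $n\sim k^{\alpha}$ with $\alpha=-7/3$.
The direct energy cascade has $\alpha=-3$ with a logarithmic correction, $n\sim k^{-3}\ln^{-1/3}(k/K_-)$, where $K_-$ is the forcing wave number~\cite{dyachenko,zhu}.
Stronger interactions lead to the critical balance exponent $\alpha=-4$~\cite{proment}.

Dos Santos Filho and dos Santos~\cite{source} asked which incompressible spectrum corresponds to a given $n$.
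They replaced $\psi$ by an auxiliary wavefunction built from the signs of its real and imaginary parts.
They applied Wick's rule to that function and, on numerical evidence, gave it the same exponent as $\psi$.
For isotropic power laws this led to
\begin{equation}\label{eq:old}
\Eone\sim k^{\alpha+2}\ \ (\alpha<-5),\qquad k^{2\alpha+7}\ \ (-5<\alpha<-\tfrac52),\qquad k^2\ \ (\alpha>-\tfrac52),
\end{equation}
with logarithms at the two borders.

The closest exact results concern topological charge in Gaussian fields.
The isotropic charge correlation was found by Halperin, by Liu and Mazenko, and by Berry and Dennis~\cite{halperin,liu,berry}.
General expressions are due to Foltin and to Dennis~\cite{foltin,dennis}.
Phase-gradient correlations~\cite{tiggelen} and speckle with two length scales~\cite{freund} have also been studied.
To our knowledge, none of these works obtains a quasiclassical inertial range from random waves.

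In the next section we remove the additional closure of Ref.~\cite{source} and its restriction to isotropic power laws.
The exact spectrum is Eq.~\eqref{eq:series}.
As a reference case it gives Eq.~\eqref{eq:rest}, which corrects Eq.~\eqref{eq:old} for $\alpha\le-3$.
Our main results concern the regime that opens when isotropy is dropped.
They are the classical limit~\eqref{eq:classical}, its power laws~\eqref{eq:moving}, the Kolmogorov spectrum~\eqref{eq:kolmogorov}, and the realization of arbitrary spectral shapes~\eqref{eq:any}.

\section{Energy Spectrum in Wave Turbulence Regime}

Our only statistical assumption is Wick's rule for $\psi$ itself: $\psi$ is a homogeneous, centred, circular Gaussian field.
The velocity does not depend on the normalization of $\psi$, so we set $\int n\,d^3p=1$.
A Galilean boost only adds a constant to $\vec v$, so we work in the centre-of-mass frame, $\int\vec p\,n\,d^3p=0$.
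We take $n$ bounded and with finite moments of all orders, and impose no symmetry on it.
Then $\psi$ is smooth, and the generally complex correlator
\begin{equation}
C(\vec r)=\langle\psi(\vec x+\vec r)\psi^*(\vec x)\rangle=\int e^{i\vec p\cdot\vec r}n(\vec p)\,d^3p
\end{equation}
satisfies
\begin{equation}\label{eq:Cfacts}
\nabla C(0)=0,\qquad \nabla C\in L^2,\qquad 1-|C|^2\gtrsim\min(r^2,1).
\end{equation}
The last bound holds because a probability density has a nondegenerate covariance, $|C|<1$ for $\vec r\neq0$, and $C\to0$ at infinity.
The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ denotes such inequalities in both directions.

\subsection{Auxiliary Velocity Field}

Instead of changing the wavefunction, we add an imaginary gradient to the velocity:
\begin{equation}
\vec V=-i\,\frac{\nabla\psi}{\psi}=\vec v-i\nabla\ln|\psi| .
\end{equation}
We first check that its correlations are integrable.
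Let $\psi_1=\psi(\vec x)$, $\psi_2=\psi(\vec y)$ and $\vec r=\vec x-\vec y\ne0$.
Given $\psi_1$, the variable $\psi_2$ is complex Gaussian with variance $1-|C|^2$.
Hence $\langle|\psi_1\psi_2|^{-3/2}\rangle\lesssim(1-|C|^2)^{-3/4}$.
H\"older's inequality with exponents $3$ and $3/2$ gives $\langle|\vec V|\rangle<\infty$ and
\begin{equation}\label{eq:dominate}
\langle|\vec V(\vec x)|\,|\vec V(\vec y)|\rangle\lesssim(1-|C|^2)^{-1/2}\lesssim\max(1/r,1).
\end{equation}
This bound allows us to exchange averages and integrals in Eq.~\eqref{eq:def}.

For divergence-free $\vec f$ we have $\int\vec f\cdot\nabla\ln(|\psi|^2+\epsilon)\,d^3x=0$, and the integrand is bounded by $2|\vec f||\vec V|$.
Letting $\epsilon\to0$ shows that $\int\vec f\cdot\vec v=\int\vec f\cdot\vec V$ almost surely.
We may therefore evaluate Eq.~\eqref{eq:def} with the correlator $T_{ij}(\vec r)=\langle V_i(\vec x)V_j(\vec y)\rangle$, which contains no complex conjugate.

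For jointly circular Gaussian variables $z_m$, integration by parts reads $\langle z_0\,J\rangle=\sum_m\langle z_0z_m^*\rangle\langle\partial J/\partial z_m^*\rangle$.
We regularize $1/z$ as $\zeta_\epsilon(z)=z^*/(|z|^2+\epsilon)$.
Its derivative $\partial\zeta_\epsilon/\partial z^*=\epsilon/(|z|^2+\epsilon)^2\equiv\pi\delta_\epsilon(z)$ is $\pi$ times an approximate delta function.
The contractions that we need are
\begin{equation*}
\langle\partial_i\psi_1\,\psi_1^*\rangle=\langle\partial_j\psi_2\,\psi_2^*\rangle=0,\qquad
\langle\partial_i\psi_1\,\psi_2^*\rangle=\partial_iC(\vec r),\qquad
\langle\partial_j\psi_2\,\psi_1^*\rangle=-\partial_jC^*(\vec r).
\end{equation*}
No conjugate gradient appears in $T_{ij}$, so the two gradients do not contract with each other.
Integrating by parts twice gives
\begin{equation}
-\langle\partial_i\psi_1\,\partial_j\psi_2\,\zeta_\epsilon(\psi_1)\zeta_\epsilon(\psi_2)\rangle
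=\pi^2\,\partial_iC\,\partial_jC^*\,\langle\delta_\epsilon(\psi_1)\delta_\epsilon(\psi_2)\rangle .
\end{equation}
As $\epsilon\to0$ the left side tends to $T_{ij}$, by Eq.~\eqref{eq:dominate} and dominated convergence.
The last average tends to the joint density of $(\psi_1,\psi_2)$ at the origin, which is $\pi^{-2}(1-|C|^2)^{-1}$.
Thus
\begin{equation}\label{eq:T}
T_{ij}(\vec r)=\frac{\partial_iC\,\partial_jC^*}{1-|C|^2}.
\end{equation}
For real $C$ this is $\partial_i\arcsin C\,\partial_j\arcsin C$, whose double curl is the known charge correlation of Refs.~\cite{halperin,liu,berry,foltin}.

\subsection{Incompressible Energy Spectrum}

By Eq.~\eqref{eq:Cfacts} the tensor $T$ is integrable, and $\Phi_{ij}$ is the transverse part of $(2\pi)^{-3}\int T_{ij}\,e^{-i\vec k\cdot\vec r}d^3r$.
We expand the denominator of Eq.~\eqref{eq:T}, in the spirit of the chaos expansions used for random analytic zeros~\cite{sodin}:
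\begin{equation}
T_{ij}=\sum_{q\ge1}q^{-2}\,\partial_i(C^q)\,\partial_j(C^q)^* .
\end{equation}
The series converges in $L^1$, because its terms are positive semidefinite and their traces sum to an integrable function.
Let $n_q$ be the $q$-fold convolution of $n$, so that $C^q=\int e^{i\vec p\cdot\vec r}n_q\,d^3p$.
The $q$-th term has the Fourier transform $q^{-2}\int p_i(p_j-k_j)\,n_q(\vec p)\,n_q(\vec p-\vec k)\,d^3p$.
The transverse projection removes $k_j$ and leaves a real symmetric tensor that is even in $\vec k$.
We obtain, for every wave spectrum and every polarization $\vec e\perp\vec k$,
\begin{equation}\label{eq:series}
\boxed{\ \Phi_{\vec e}(\vec k)=\sum_{q=1}^{\infty}\frac1{q^2}\int(\vec e\cdot\vec p)^2\,n_q(\vec p)\,n_q(\vec p-\vec k)\,d^3p\ }
\end{equation}
The term $q=1$ is the transverse spectrum of the current $\operatorname{Im}(\psi^*\nabla\psi)$.
Up to normalization it is the convolution from which Eq.~\eqref{eq:old} was obtained.
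The remaining terms account for the division by the density.

\subsection{Power-Law Spectrum at Rest}

Let $G_s(\vec p)=(2\pi s)^{-3/2}e^{-p^2/2s}$ and $a=-\alpha-3$, with $\alpha<0$.
We represent a power law with smooth cutoffs $K_\pm$ by
\begin{equation}\label{eq:nu}
\nu(\vec p)=\int_{K_-^2}^{K_+^2}G_s(\vec p)\,\varpi(s)\,ds,\qquad \varpi(s)\propto s^{-1-a/2},
\end{equation}
where $\varpi$ is a probability density.
For $a=0$ we allow an extra factor $[1+\ln(s/K_-^2)]^{-b}$ in $\varpi$, with $0\le b<1$.
The value $b=1/3$ describes the direct cascade.

By the \emph{inertial limit} we mean any sequence with $k/K_-\to\infty$ and $K_+/k\to\infty$ at fixed $\alpha$ and $b$.
The symbol $\simeq$ means that the ratio of the two sides tends to one in this limit.
In all estimates for the family~\eqref{eq:nu}, implied constants do not depend on the wave numbers.
We put $\ell=\ln(k/K_-)$, $\Lambda=\ln(K_+/K_-)$ and $\bar s=\int s\varpi\,ds$.

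In terms of $\lambda=r^2/2$, the correlator of $\nu$ is $\gamma(\lambda)=\int e^{-s\lambda}\varpi\,ds$.
Define $u=1-\gamma$ and $w=\lambda u'$.
Since $u$ is concave, $w\le u$.
At $\lambda=x/k^2$ with $x$ fixed, the substitution $s\to s/\lambda$ gives
\begin{equation}\label{eq:uw}
\begin{aligned}
a>2:&\quad u\simeq w\simeq\bar s\lambda,\\
a=2:&\quad u\simeq w\simeq2\ell K_-^2\lambda,\\
0<a<2:&\quad u\simeq\Gamma(1-\tfrac a2)(K_-^2\lambda)^{a/2},\quad w\simeq\tfrac a2u,\\
a=0:&\quad \gamma\simeq(\ell/\Lambda)^{1-b},\quad u\simeq1-(\ell/\Lambda)^{1-b},\quad w\simeq\tfrac{1-b}2\,\ell^{-b}\Lambda^{b-1},\\
a<0:&\quad \gamma\simeq\Gamma(1-\tfrac a2)(K_+^2\lambda)^{a/2},\quad w\simeq\tfrac{|a|}2\gamma .
\end{aligned}
\end{equation}
We also need bounds that are uniform in $x\le1$.
For $a<0$, extending the integrals to all $s>0$ gives $\gamma,w\lesssim(K_+^2\lambda)^{a/2}$.
For $a=0$, splitting the integral at $s=kK_-$ gives the first of the bounds
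\begin{equation}\label{eq:a0}
w(x/k^2)\lesssim w(k^{-2}),\qquad u(k^{-2})-u(x/k^2)\lesssim w(k^{-2})\ln(1/x),
\end{equation}
and the second follows by integration.
Finally, the substitution $s\to k^2s$ in Eq.~\eqref{eq:nu} gives, for $a<2$,
\begin{equation}\label{eq:nuas}
\nu(k)\simeq B_{1-a/2}\,k^{-3}w(k^{-2}),\qquad B_\sigma=\frac{2^{1-\sigma}\,\Gamma(\frac52-\sigma)}{\pi^{3/2}\,\Gamma(\sigma)} .
\end{equation}
So $\nu\propto k^\alpha$, as intended.

The spectra that we meet below are mixtures of Gaussians, and the following lemma gives their asymptotics.

\emph{Lemma.}
Let $M$ be a positive measure on $(0,\infty)$, which may depend on $K_\pm$.
Put
\begin{equation*}
\LL(\lambda)=\int e^{-s\lambda}M(ds),\qquad Y(k)=\int s^{-1}G_s(k)\,M(ds).
\end{equation*}
Suppose that in the inertial limit the ratio $\LL(x/k^2)/\LL(k^{-2})$
(i) tends to $x^{-\sigma}$ for each $x>0$, with $0<\sigma<5/2$, and
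(ii) is $\lesssim x^{-\sigma'}$ for $x\le1$, with $\sigma'<5/2$.
Then
\begin{equation}\label{eq:lemma}
Y(k)\simeq B_\sigma\,k^{-5}\LL(k^{-2}).
\end{equation}

\emph{Proof.}
Rescale so that $k=1$ and $\LL(1)=1$.
Pointwise convergence of Laplace transforms implies vague convergence of the measures on $[0,\infty)$~\cite[Sec.~XIII.1, Thm.~2a]{feller}.
Hence $M\to s^{\sigma-1}ds/\Gamma(\sigma)$ by (i).
The kernel $(2\pi)^{-3/2}s^{-5/2}e^{-1/2s}$ is continuous on $[0,\infty)$, and its integral against the limit is $B_\sigma$.
By (ii), $M((0,y])\lesssim\LL(1/y)\lesssim y^{\sigma'}$ for $y\ge1$.
The region $s>y$ thus contributes $O(y^{\sigma'-5/2})$, uniformly along the sequence. \hfill$\square$

To evaluate Eq.~\eqref{eq:series}, write the $q$-fold convolution of $\nu$ as $\nu_q=\EE\,G_\tau$.
Here $\tau$ is a sum of $q$ independent variables with density $\varpi$, and $\EE$ averages over such auxiliary variables.
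Let $\tau'$ be an independent copy of $\tau$.
Completing the square gives, for $\vec e\perp\vec k$,
\begin{equation}\label{eq:gauss}
\int(\vec e\cdot\vec p)^2G_\tau(\vec p-\vec y)\,G_{\tau'}(\vec p-\vec k-\vec y')\,d^3p
=G_{\tau+\tau'}(\vec k-\vec y+\vec y')\left[\frac{\tau\tau'}{\tau+\tau'}+\Big(\frac{\tau'\vec e\cdot\vec y+\tau\,\vec e\cdot\vec y'}{\tau+\tau'}\Big)^2\right].
\end{equation}
For $n=\nu$ we set $\vec y=\vec y'=0$ and find the spectrum
\begin{equation}\label{eq:E0}
\mathcal E_0(k)=\sum_{q\ge1}q^{-2}\,\EE\Big[\frac{\tau\tau'}{\tau+\tau'}\,G_{\tau+\tau'}(k)\Big].
\end{equation}
This has the form of $Y$ in the Lemma, with
\begin{equation}
\LL(\lambda)=\sum_{q\ge1}q^{-2}\big(\EE\,\tau e^{-\lambda\tau}\big)^2=\frac{u'^2}{1-\gamma^2},
\qquad\text{that is,}\qquad \lambda^2\LL=\frac{w^2}{u(1+\gamma)} .
\end{equation}
By Eq.~\eqref{eq:uw}, condition (i) holds with $\sigma=1$ for $a\ge2$, with $\sigma=2-a/2$ for $0\le a<2$, and with $\sigma=2-a$ for $-1/2<a<0$.
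We check condition (ii) in three cases.

For $a>0$ we have $\lambda^2\LL\le u(\lambda)\le u(k^{-2})\asymp k^{-4}\LL(k^{-2})$, so $\sigma'=2$.

For $a<0$ we have $u\asymp1$ when $K_+^2\lambda\ge1$, and $w^2/u\le1$ always.
Hence $\lambda^2\LL\lesssim(K_+^2\lambda)^a$ and $\sigma'=2-a$.

For $a=0$, let $u_1,w_1$ be the values at $\lambda=k^{-2}$.
If $\ln(1/x)$ is below a small multiple of $u_1/w_1$, Eq.~\eqref{eq:a0} gives $u\ge u_1/2$ and $w^2/u\lesssim w_1^2/u_1$.
Otherwise $w^2/u\le w\lesssim w_1\lesssim\ln(1/x)\,w_1^2/u_1$.
Thus $\sigma'=9/4$ will do.

The range $a\le-1/2$ is outside the Lemma.
There we use
\begin{equation*}
s^{-1}G_s(k)\lesssim\min(s^{-5/2},k^{-5})\asymp\int_0^{k^{-2}}\lambda^{3/2}e^{-s\lambda}d\lambda\lesssim s^{-1}G_s(k)+k^{-5}e^{-s/k^2},
\end{equation*}
which gives $Y\lesssim I\lesssim Y+k^{-5}\LL(k^{-2})$ with $I=\int_0^{k^{-2}}\lambda^{3/2}\LL\,d\lambda$.
Now $\lambda^2\LL\asymp(K_+^2\lambda)^a$ for $K_+^{-2}\le\lambda\le k^{-2}$, and $\lambda^2\LL\le1$ for smaller $\lambda$.
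So $I\asymp K_+^{-1}$ for $a<-1/2$ and $I\asymp K_+^{-1}\ln(K_+/k)$ for $a=-1/2$.
In both cases $k^{-5}\LL(k^{-2})=o(I)$.

Collecting the cases, we have
\begin{equation}\label{eq:rest}
\Eone_0(k)\ \begin{cases}
\simeq\bar s\,k^{-1}, & \alpha<-5,\\[2pt]
\simeq2K_-^2\,\ell\,k^{-1}, & \alpha=-5,\\[2pt]
\simeq\dfrac{a}{(1+a)(2-a)}\,2\pi k^4\nu(k)\ \propto k^{\alpha+4}, & -5<\alpha<-3,\\[8pt]
\simeq\dfrac{(1-b)^2\,\ell^{-2b}}{2\,(\Lambda^{2-2b}-\ell^{2-2b})}\;k, & \alpha=-3,\\[8pt]
\asymp K_+(k/K_+)^{2\alpha+7}, & -3<\alpha<-\frac52,\\[2pt]
\asymp K_+^{-1}k^2\ln(K_+/k), & \alpha=-\frac52,\\[2pt]
\asymp K_+^{-1}k^2, & -\frac52<\alpha<0 .
\end{cases}
\end{equation}

\subsection{Moving Peaks and the Classical Limit}

We now let $n$ be the probability density of $\vec p'+K\vec P$, where $\vec p'$ and $\vec P$ are independent.
The vector $\vec p'$ has an even, bounded density $\nu$ with finite moments, not necessarily of the form~\eqref{eq:nu}.
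Its correlator $\gamma(\vec r)$ is real.
The vector $\vec P$ has any fixed law with zero mean, $\EE P^2=1$ and finite moments.
For large $K$, each atom of this law produces a narrow peak of shape $\nu$, and the rest of the law produces a broad cloud.
The velocity is then measured in units of $K$, so $K\to\infty$ is a classical limit.

Let $\chi(\vec x)=\EE\,e^{i\vec P\cdot\vec x}$, so that $C(\vec r)=\gamma(\vec r)\chi(K\vec r)$.
Since $\nabla\chi=i\,\EE[\vec P(e^{i\vec P\cdot\vec x}-\chi)]$, the Cauchy--Schwarz inequality gives $|\nabla\chi|^2\le1-|\chi|^2$.
We split
\begin{equation}
\frac{\nabla C}{K\sqrt{1-|C|^2}}=\vec A+\vec A',\qquad
\vec A=\frac{\gamma\,(\nabla\chi)(K\vec r)}{\sqrt{1-\gamma^2|\chi|^2}},\qquad
|\vec A|\le|\gamma|,\qquad |\vec A'|\le\frac{|\nabla\gamma|}{K\sqrt{1-\gamma^2}} .
\end{equation}
By Eq.~\eqref{eq:Cfacts} applied to $\gamma$, the $L^2$ norm of $\vec A'$ is $O(1/K)$.
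Therefore $T_{ij}/K^2=A_iA_j^*+O(1/K)$ in $L^1$.

Let $\vec X_q$ and $\vec X_q'$ be independent sums of $q$ independent copies of $\vec P$.
Expanding the denominator gives
\begin{equation}
A_iA_j^*=\sum_{q\ge1}q^{-2}\,\gamma^{2q}\;\EE\big[X_{q,i}X'_{q,j}\,e^{iK(\vec X_q-\vec X_q')\cdot\vec r}\big].
\end{equation}
The remainder after $Q$ terms is bounded by $\gamma^{2Q+2}$, which tends to zero in $L^1$ independently of $K$.
The $q$-th term has the Fourier transform $q^{-2}\EE[X_{q,i}X'_{q,j}\,\nu_{2q}(\vec k-K\vec X_q+K\vec X_q')]$.
The function $\nu_{2q}$ is bounded and vanishes at infinity, so only the event $\vec X_q=\vec X_q'$ survives as $K\to\infty$.
Hence, uniformly for bounded $\vec k$,
\begin{equation}\label{eq:classical}
\boxed{\ \lim_{K\to\infty}\frac{\Phi_{\vec e}(\vec k)}{K^2}=\sum_{q=1}^\infty\frac1{q^2}\,\EE\big[(\vec e\cdot\vec X_q)^2;\ \vec X_q=\vec X_q'\big]\,\nu_{2q}(\vec k)\ }
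\end{equation}
where the semicolon restricts the average to the event that follows it.

If $\vec P$ has an atom away from the origin, the term $q=1$ is not identically zero.
If it has none, then neither has $\vec X_q$, and every term vanishes.
\emph{The classical limit is therefore nonzero if and only if some peak moves relative to the centre of mass.}

Suppose that there is such a peak, and define
\begin{equation}\label{eq:F}
c_q=q^{-2}\,\EE[X_q^2;\ \vec X_q=\vec X_q'],\qquad F=\sum_{q\ge1}c_q\,\nu_{2q},\qquad H(z)=\sum_{q\ge1}c_qz^{2q},\qquad h=H'(1).
\end{equation}
For isotropic $\nu$, the shell average of Eq.~\eqref{eq:classical} is $\Eone/K^2\to\frac{4\pi}3k^2F(k)$.

Suppose also that $\vec P$ is not confined to a plane.
Then $|\chi(\vec x)|\le e^{-cx^2}$ in some ball $x\le x_0$, with $c>0$.
Esseen's inequality~\cite{esseen} gives
\begin{equation*}
\sup_{\vec y}\mathbb P(\vec X_q=\vec y)\lesssim x_0^{-3}\int_{x\le x_0}|\chi|^q\,d^3x\lesssim q^{-3/2}.
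\end{equation*}
Since $\EE X_q^2=q$, we get $c_q\lesssim q^{-5/2}$ and $0<h<\infty$.
In particular $H'(z)/z$ is continuous and positive on $[0,1]$, with value $2c_1$ at $z=0$.

Now take $\nu$ from Eq.~\eqref{eq:nu}.
Then $F=\int G_s\,\Pi(ds)$ for a positive measure $\Pi$ with Laplace transform $H(\gamma(\lambda))$.
We apply the Lemma to $M=s\,\Pi$, for which
\begin{equation}
\lambda\LL=H'(\gamma)\,w .
\end{equation}
By Eq.~\eqref{eq:uw}, condition (i) holds with $\sigma=1-a/2$ for $0\le a<2$, and with $\sigma=1-a$ for $-3/2<a<0$.
Again we check (ii) in three cases.

For $0<a<2$, convexity of $H$ gives
\begin{equation}\label{eq:convex}
\lambda\LL\le H'(\gamma)\,u\le H(1)-H(\gamma).
\end{equation}
The right side increases with $\lambda$ and is comparable to the left side at $\lambda=k^{-2}$, so $\sigma'=1$.

For $a=0$ we have $\lambda\LL\asymp\gamma w$ and $w(k^{-2})\lesssim\gamma(k^{-2})$.
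By Eq.~\eqref{eq:a0}, $\gamma w$ exceeds its value at $x=1$ by at most a factor of order $1+\ln(1/x)$, so we may take $\sigma'=2$.

For $a<0$ we have $\gamma w\lesssim(K_+^2\lambda)^a$, so $\sigma'=1-a$.

Comparing Eq.~\eqref{eq:lemma} with Eq.~\eqref{eq:nuas}, we obtain
\begin{equation}\label{eq:moving}
\lim_{K\to\infty}\frac{\Eone(k)}{K^2}\ \begin{cases}
\simeq\frac{4\pi}3\,h\,k^2\nu(k)\ \propto k^{\alpha+2}, & -5<\alpha<-3,\\[4pt]
\simeq\frac{4\pi}3\,H'\big((\ell/\Lambda)^{1-b}\big)\,k^2\nu(k), & \alpha=-3,\\[4pt]
\asymp K_+^{-1}(k/K_+)^{2\alpha+5}, & -3<\alpha<-\frac32 .
\end{cases}
\end{equation}

The simplest example is a counterflow.
Let a single peak hold a fraction $\eta<1$ of the atoms and move with speed $U$ in the centre-of-mass frame, the other atoms forming a three-dimensional cloud.
Then $K^2c_q=\eta^{2q}U^2$, and the first line of Eq.~\eqref{eq:moving} becomes
\begin{equation}\label{eq:counterflow}
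\Eone(k)\simeq\frac{8\pi}3\,\frac{\eta^2U^2}{(1-\eta^2)^2}\;k^2\nu(k).
\end{equation}
The exponent $\alpha+2$ thus appears for any $\eta>0$, however small.

\subsection{Kolmogorov Spectrum}

In Eq.~\eqref{eq:moving} the limit $K\to\infty$ is taken first.
For peaks on a lattice we can control finite $K$ and find how far the power law extends.
Let $\vec P$ be uniformly distributed over the $2D$ positive and negative unit vectors of the first $D$ coordinate axes, with $D=3$ (six peaks) or $D=1$ (two peaks).
Let $\nu$ be given by Eq.~\eqref{eq:nu} with $-5<\alpha<-3$.

Now $\vec X_q$ is a simple random walk on $\mathbb Z^D$.
Its return probability $R_{2q}$ after $2q$ steps obeys $R_{2q}\asymp q^{-D/2}$, and $\sup_{\vec y}\mathbb P(\vec X_q=\vec y)\lesssim q^{-D/2}$~\cite{spitzer}.
We have $\chi=D^{-1}\sum_{j\le D}\cos x_j$ and $\nabla^2\chi=-\chi$.
With a bar denoting the mean over a period, Parseval's identity and an integration by parts give
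\begin{equation}\label{eq:cq}
c_q=\overline{\chi^{2q-2}|\nabla\chi|^2}=\frac{\overline{\chi^{2q}}}{2q-1}=\frac{R_{2q}}{2q-1}\asymp q^{-1-D/2}.
\end{equation}

We insert $n_q=\EE\,G_\tau(\vec p-K\vec X_q)$ into Eq.~\eqref{eq:series} and use Eq.~\eqref{eq:gauss} with $\vec y=K\vec X_q$ and $\vec y'=K\vec X_q'$.
For $k\le K/2$ the result splits into three nonnegative parts.

The first comes from $\tau\tau'/(\tau+\tau')$.
It is at most $\mathcal E_0(k)$, by Eq.~\eqref{eq:E0}, because $|\vec k-K\vec m|\ge k$ for every $\vec m\in\mathbb Z^3$.

The second comes from the square in Eq.~\eqref{eq:gauss} on the event $\vec X_q=\vec X_q'$.
By the symmetry of the walk it equals $\theta_{\vec e}K^2F(k)$, where $\theta_{\vec e}=D^{-1}\sum_{j\le D}e_j^2$.

The third comes from the square on the events $\vec X_q-\vec X_q'=\vec m\ne0$.
The square is at most $K^2(X_q^2+X_q'^2)$, and
\begin{equation*}
\EE[X_q^2+X_q'^2;\ \vec X_q-\vec X_q'=\vec m]\le2q\,\sup_{\vec y}\mathbb P(\vec X_q=\vec y)\lesssim q^2c_q .
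\end{equation*}
So the third part is $\lesssim K^2\sum_{\vec m\neq0}F(\vec k-K\vec m)$.
To bound this sum, move each point $\vec k-K\vec m$ a distance $K/8$ towards the origin and draw a ball of radius $K/8$ around it.
These balls are disjoint and lie in $p\ge K/4$.
Since $F$ is radially decreasing, $F(\vec k-K\vec m)$ is at most the mean of $F$ over its ball.
Chebyshev's inequality gives $\int_{p\ge K/4}G_s\,d^3p\le\min(1,48s/K^2)\lesssim1-e^{-s/K^2}$.
Hence
\begin{equation*}
\sum_{\vec m\ne0}F(\vec k-K\vec m)\lesssim K^{-3}\int_{p\ge K/4}F\,d^3p\lesssim K^{-3}\big[H(1)-H(\gamma(K^{-2}))\big].
\end{equation*}
Altogether, for all $k\le K/2$,
\begin{equation}\label{eq:finiteK}
0\le\Phi_{\vec e}(\vec k)-\theta_{\vec e}K^2F(k)\lesssim\mathcal E_0(k)+K^{-1}\big[H(1)-H(\gamma(K^{-2}))\big].
\end{equation}

For $D=3$ we have already shown that $F\simeq h\nu$.
For $D=1$, Eq.~\eqref{eq:cq} sums to $H(z)=1-\sqrt{1-z^2}$, so that $\lambda\LL\simeq\frac a4\sqrt{2u}$.
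Condition (i) then holds with $\sigma=1-a/4$, and (ii) follows from Eq.~\eqref{eq:convex} as before.
In both cases
\begin{equation*}
H(1)-H(\gamma(K^{-2}))\le H(1)-H(\gamma(k^{-2}))\asymp k^3F(k),\qquad \mathcal E_0(k)\asymp k^2\nu(k)\lesssim k^2F(k).
\end{equation*}
Equation~\eqref{eq:finiteK} therefore gives $\Phi_{\vec e}=K^2F(k)\,[\theta_{\vec e}+O(k^2/K^2)]$.
In the whole range $K_-\ll k\ll\min(K,K_+)$ we find
\begin{equation}\label{eq:beams}
\Eone(k)\ \begin{cases}
\simeq\frac{4\pi}3\,h\,K^2k^2\nu(k)\ \propto k^{\alpha+2}, & \text{six peaks},\\[4pt]
\simeq\frac{\pi a}3\,B_{1-a/4}\sqrt{2\Gamma(1-\frac a2)}\;K^2K_-^{a/2}\,k^{(\alpha+1)/2}, & \text{two peaks}.
\end{cases}
\end{equation}
The second line shows that the non-planarity assumed in Eq.~\eqref{eq:moving} cannot be dropped.

Two peaks give the exponent $-5/3$ at $\alpha=-13/3$, and six peaks give it at $\alpha=-11/3$.
For six peaks $\theta_{\vec e}=1/3$ for every $\vec e$, so the whole tensor $\Phi_{ij}$ is asymptotically isotropic.
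With Eq.~\eqref{eq:nuas} the result is
\begin{equation}\label{eq:kolmogorov}
\boxed{\ \Eone(k)\simeq\frac{2^{7/3}\,\Gamma(11/6)}{9\sqrt\pi}\;h\;(K^3K_-)^{2/3}\,k^{-5/3},\qquad h=\sum_{q\ge1}\frac{2q}{2q-1}\,R_{2q}\ }
\end{equation}
This is Eq.~\eqref{eq:k41} with $U=K$ and $L=1/K_-$.

The density of vortex lines depends only on the one-point law of $(\psi,\nabla\psi)$.
That law is isotropic here, so the density is $\int p^2n\,d^3p/3\pi$~\cite{berry}.
If we choose $K_+=K$, the intervortex distance is thus of order $1/K$.
Equation~\eqref{eq:kolmogorov} then holds on all scales well between that distance and $L$, and their ratio can be arbitrarily large.

\subsection{Arbitrary Spectral Shapes}

Let $\varphi(\vec k)$ be any continuous, even, compactly supported probability density.
We use the six peaks with the shape $\nu=(1-\epsilon)G_\delta+\epsilon\varphi$.
By Eq.~\eqref{eq:classical}, $\Phi_{\vec e}/K^2\to F/3$ as $K\to\infty$.
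Fix a shell $0<k_1\le k\le k_2$ and expand each $\nu_{2q}$ by the binomial theorem.

The term without $\varphi$ is at most $G_{2q\delta}(k)\lesssim k_1^{-3}$, and it tends to zero uniformly on the shell as $\delta\to0$.
The term with one factor $\varphi$ is $2q\epsilon(1-\epsilon)^{2q-1}\,\varphi*G_{(2q-1)\delta}$, and this convolution tends uniformly to $\varphi$.
The other terms add up to at most $\min(2q\epsilon,2q^2\epsilon^2)\max\varphi$.
Since $\sum_q2qc_q=h$ is finite, dominated convergence gives
\begin{equation}\label{eq:any}
\lim_{\epsilon\to0}\ \limsup_{\delta\to0}\ \limsup_{K\to\infty}\ \sup_{k_1\le k\le k_2}\left|\frac{3\,\mathcal E(\vec k)}{\epsilon hK^2}-\varphi(\vec k)\right|=0 .
\end{equation}
Up to an overall factor, every continuous spectrum on a shell is therefore a uniform limit of spectra of Gaussian random waves.

\section{Discussion}

For the exponents of physical interest, Eqs.~\eqref{eq:old}, \eqref{eq:rest} and~\eqref{eq:moving} give the following forms of $\Eone$.
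\begin{center}
\begin{tabular}{lccc}
\hline
Wave exponent & Ref.~\cite{source} & Isolated peak & Moving peak\\
\hline
$\alpha=-7/3$ (particle cascade) & $k^2$ & $k^2$ & $k^{1/3}$\\
$\alpha=-3$ (energy cascade) & $k$ & $k\times{}$logarithms & $k^{-1}\times{}$logarithms\\
$\alpha=-11/3$ & $k^{-1/3}$ & $k^{1/3}$ & $k^{-5/3}$\\
$\alpha=-4$ (critical balance) & $k^{-1}$ & $k^0$ & $k^{-2}$\\
\hline
\end{tabular}
\end{center}

For an isolated peak, Eq.~\eqref{eq:old} is confirmed for $-3<\alpha<0$, acquires logarithms at $\alpha=-3$, and fails for $\alpha<-3$.
The arcsine law for clipped Gaussian noise~\cite{vanvleck} explains the failure.
For real $C$, the auxiliary wavefunction of Ref.~\cite{source} has a correlator proportional to $\arcsin C$.
This turns a cusp $1-C\propto r^{a}$ into $r^{a/2}$, which corresponds to the wave exponent $(\alpha-3)/2$ in place of $\alpha$.
Substituting this exponent into $2\alpha+7$ gives $\alpha+4$, in agreement with Eq.~\eqref{eq:rest}.

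At $\alpha=-4$ the Gaussian prediction is a flat spectrum, equal to one half of the total kinetic spectrum $2\pi k^4\nu$.
This disagrees with the slope $-0.898$ fitted on a finite grid in Ref.~\cite{source}.
That slope is close to the value $-1$ of the term $q=1$ alone.
We have not repeated the computation and cannot identify the cause of the difference.

The origin of the classical flow is easy to picture for two peaks, where $\psi=\psi_+e^{iKx}+\psi_-e^{-iKx}$ with slowly varying amplitudes.
If the amplitudes are frozen, the phase advances at the mean rate $+K$ or $-K$ according to which of them is larger, as in Lagrange's problem of mean motion~\cite{weyl}.
The vortices lie on the surface $|\psi_+|=|\psi_-|$ and form polarized sheets between the two streams.
The roughness of that surface sets the exponent.
This picture was not used in the derivations.

Our results are exact for Gaussian fields, and we have not derived Gaussian statistics from the GPE.
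Near critical balance such statistics are only a model.
We also do not claim that the peaked spectra are stationary solutions of the kinetic equation.
They are exactly stationary for $g=0$, because free evolution multiplies each Fourier mode by a phase and so preserves the ensemble.
Equation~\eqref{eq:kolmogorov} thus holds at all times in a gas where no wave action is exchanged between modes.
Finally, as in Ref.~\cite{source}, we have treated the velocity itself and not the density-weighted field $|\psi|\vec v$ of Ref.~\cite{nore}.

In summary, we have obtained the exact incompressible energy spectrum of Gaussian waves with an arbitrary momentum distribution.
Narrow peaks in relative motion produce a classical incompressible flow, whose spectrum follows from the shape of the peaks and the return statistics of a random walk.
This flow can have an isotropic Kolmogorov spectrum down to the intervortex scale, and its spectrum can approximate any other continuous shape.
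Even such a Kolmogorov range is therefore compatible with completely random phases, and Eq.~\eqref{eq:series} gives a way to test for this using only the measured momentum distribution.

\end{document}
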